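# Exact nonequilibrium spectral diffusion and an energy bound on laser heating in stimulated photon echoes of low temperature glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

Laser heating in three-pulse photon echo experiments is treated without assuming a constant thermal diffusivity, a uniform temperature in the focus, or an instantaneous response of the two-level systems. The spectral diffusion linewidth is expressed exactly, for any temperature history, through the equilibrium broadening curve. The area under the heating bump is then bounded by an explicit function of the deposited heat, for any distribution of flip rates. For a thermal conductivity proportional to $T^2$ the bound is attained at long waiting times, however strong the pulse. In the standard tunneling model the area grows as $\ln^2t$, with a coefficient that is linear in the fluence and independent of the specific heat. This coefficient exceeds that of the existing theory by the factor $1+\pi^2/4$. A published fit for PMMA is found to require about four times the heat available.

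## I. Introduction

Below a few kelvin, the structural dynamics of a glass is governed by tunneling two-level systems (TLS) [1]. In the standard model their splittings $E$ are uniformly distributed, and their relaxation rates $R$ have a density proportional to $1/R$. Each flip shifts the transition frequencies of nearby chromophores. The linewidth measured in a three-pulse photon echo (3PE) therefore grows logarithmically with the waiting time $t$, an effect known as spectral diffusion [2,3].

Meijers and Wiersma found that in ethanol glass this growth pauses between microseconds and milliseconds, and they postulated a gap in the rate distribution [4]. Silbey, Koedijk, and Völker proposed a smoothly modified distribution instead [5]. Zilker and Haarer then saw the line in PMMA broaden and narrow again, which pointed to heating by the laser [6].

Neu, Silbey, Zilker, and Haarer (NSZH) made this explanation quantitative [7]. They solved the heat equation with a constant diffusivity and averaged the temperature over the focus. This average was inserted into a flip probability that depends only on the initial and the momentary temperature. The height and duration of the temperature excursion were fitted. NSZH described these parameters as order-of-magnitude estimates and identified the fluence dependence as the decisive open test.

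Two related subjects have been studied separately. One is spectral diffusion under an externally imposed temperature cycle [8], for which Fritsch, Friedrich, and Kharlamov demonstrated nonequilibrium line narrowing [9]. The other is heat pulse propagation with a time dependent TLS specific heat [10]. Heating by the probe remains a concern in current optical and micromechanical experiments [11]. To our knowledge, the coupled nonlinear problem has not been treated with controlled errors, and no limit is known on the broadening that a given pulse can cause.

Here we supply both. The main results are the exact linewidth (18), the bound (22), and the long-time laws (24) and (27). In Sec. II we define the model. Heat diffusion is treated in Sec. III and the linewidth in Sec. IV. Sec. V applies the results to the two experiments, and Sec. VI contains our conclusions.

## II. Experimental situation and model

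### A. Heating of the glass

We adopt the geometry of NSZH and set $k_B=1$. The glass is in equilibrium at $T_0$ when the first two pulses arrive. They deposit the heat $Q$ per unit length of the beam, with transverse profile $g$. A fraction $H(t)$ has been released by time $t$:

$$g(r)=\frac{e^{-r^2/2a^2}}{2\pi a^2},\qquad H(t)=1-e^{-t/\tau_{fl}}. \tag{1}$$

Heat flows radially in an unbounded medium. Angular brackets denote the beam average $\int d^2r\,g(r)(\cdots)$.

The phonons have a local temperature $T({\bf r},t)$. We label a TLS by its splitting $E$ and its relaxation rate $R$ at $T_0$, and we write

$$s=\tanh\frac{E}{2T_0},\qquad n(T)=\frac1{e^{E/T}-1},\qquad z=s\,[n(T)-n(T_0)]. \tag{2}$$

The one-phonon rates are $Rs\,n$ upward and $Rs\,(n+1)$ downward. Their sum is $R(1+2z)$. The upper-state population $p=p_0+\delta p$, with $p_0=(1-s)/2$, thus obeys

$$\delta\dot p+R\,\delta p=Rz\,(s-2\delta p),\qquad \delta p(0)=0. \tag{3}$$

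Let $c(T)$ be the phonon specific heat per volume and $\kappa(T)$ the thermal conductivity. Both may be arbitrary positive smooth functions, and $\kappa_0=\kappa(T_0)$. With the Kirchhoff variable $\vartheta$ [12], energy conservation reads

$$\partial_te=\kappa_0\nabla^2\vartheta+Qg\dot H,\qquad \vartheta=\int_{T_0}^T\frac{\kappa(T')}{\kappa_0}\,dT', \tag{4}$$

$$e=e_{\rm ph}+\int dE\,dR\,\rho(E,R)\,E\,\delta p,\qquad e_{\rm ph}=\int_{T_0}^Tc(T')\,dT'. \tag{5}$$

Here $\rho\ge0$ is the density of TLS that store heat. We assume that $\int dR\,\rho\,(1-e^{-Rt})$ is at most a constant times $\ln t$ times a power of $1+E$ for large $t$. This holds in the standard model and in that of Ref. [5]. We consider smooth solutions that decay fast enough at large $r$ to permit integration by parts.

### B. Stimulated photon echoes

As in Refs. [2,7], the spectral diffusion part of $1/\pi T_2^*$ is

$$\Gamma({\bf r},t)=K\int dE\,dR\;P(R)\,n_f(t). \tag{6}$$

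Here $n_f$ is the probability that a TLS has flipped an odd number of times, and $K$ measures the dipolar coupling. The rate distribution $P\ge0$ is arbitrary and may have a gap. An energy dependence of $P$ is discussed in Sec. IV D. Pure dephasing is treated as an additive constant, as it is by NSZH.

Without heating, $n_f=\frac12(1-s^2)(1-e^{-Rt})$, and Eq. (6) gives the equilibrium curve

$$\Gamma_0(t)=KT_0\int dR\,P(R)\,(1-e^{-Rt}). \tag{7}$$

We assume it to be finite. Its derivative $\Gamma_0'$ is positive and decreasing.

The excess width is $\delta\Gamma=\Gamma-\Gamma_0$. Our main observable is the area under the heating bump,

$$A(t)=\int_0^t\langle\delta\Gamma(t')\rangle\,dt'. \tag{8}$$

For a pulse separation $\tau$ the echo amplitude contains the factor $\langle e^{-2\pi\tau\Gamma}\rangle$, whose initial decay gives $\langle\Gamma\rangle$. By Jensen's inequality, the apparent width $-(2\pi\tau)^{-1}\ln\langle e^{-2\pi\tau\Gamma}\rangle$ never exceeds $\langle\Gamma\rangle$. Upper bounds on $A$ therefore apply at every $\tau$.

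Below, $O(\cdot)$ refers to $t\to\infty$ at fixed $Q$, which need not be small.

## III. Heat diffusion

Equations (3)–(5) are nonlinear and have memory. We shall not need their solution, but only the time integrals of $\langle\vartheta\rangle$ and $\langle\vartheta^2\rangle$.

### A. Range of temperatures

Define $T_m$ by $e_{\rm ph}(T_m)=Qg(0)$. Then

$$T_0\le T({\bf r},t)\le T_m. \tag{9}$$

To see this, note that $p$ is a weighted mean of the equilibrium populations belonging to earlier temperatures at the same point. Let $\epsilon>0$, and suppose that $T+\epsilon t$ has a minimum below $T_0$ on some finite time interval. At that point all earlier temperatures were higher, so every TLS is releasing heat. Also $\nabla^2\vartheta\ge0$ there. Equation (4) gives $\partial_t(T+\epsilon t)\ge\epsilon$, which is impossible at such a minimum.

The same argument with reversed signs excludes a positive maximum of $e_{\rm ph}-Qg(0)H-\epsilon t$. Letting $\epsilon\to0$ gives Eq. (9).

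It follows that $\vartheta$, $z$, and $\delta p$ are nonnegative. Moreover, $E\,\partial_Tn=(x/\sinh x)^2$ with $x=E/2T$, and $s/E\le1/2T_0$. Hence

$$z\le\psi(E)\,\vartheta,\qquad \psi(E)=\frac{\kappa_0}{2T_0\min\kappa}\left[\frac{E/2T_m}{\sinh(E/2T_m)}\right]^2. \tag{10}$$

Here and below, extrema over temperature are taken on $[T_0,T_m]$. The function $\psi$ is bounded and decays exponentially.

### B. Time-integrated temperature

We use the variable $w=\int_0^t\vartheta\,dt'$, a device known from melting problems [13]. Integration of Eq. (4) gives

$$e=\kappa_0\nabla^2w+QgH.$$

The TLS energy is nonnegative, so $e\ge c_0\vartheta$ with $c_0=\min(\kappa_0c/\kappa)$. Therefore

$$c_0\,\partial_tw-\kappa_0\nabla^2w\le Qg.$$

By the maximum principle, $w$ lies below the solution of the corresponding linear equation. For that equation, an instantaneous source $Qg$ produces the beam average $S/(t+\tau_0)$, where

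$$S=\frac{Q}{4\pi\kappa_0},\qquad\tau_0=\frac{c_0a^2}{\kappa_0}.$$

We obtain, at all times,

$$\langle w\rangle\le W(t)\equiv S\ln(1+t/\tau_0). \tag{11}$$

For a lower bound we have to limit the heat held by the TLS. Equations (3) and (10) give $\int_0^t\delta p\,dt'\le(1-e^{-Rt})\,\psi\,w(t)$. Consequently, for $t'\le t$,

$$\int_0^{t'}e\,dt''\le c_1(t)\,w(t'),\qquad c_1(t)=\max\frac{\kappa_0c}{\kappa}+\int dE\,dR\,\rho E\psi\,(1-e^{-Rt}).$$

By our assumption on $\rho$, $c_1(t)=O(\ln t)$.

Now fix $t$ and put $v(t')=\int_0^{t'}w\,dt''$. A second integration of Eq. (4) yields

$$c_1(t)\,\partial_{t'}v-\kappa_0\nabla^2v\ge Qg\,(t'-\tau_{fl}),\qquad 0\le t'\le t.$$

We apply the maximum principle again and use $w(t)\ge v(t)/t$, which holds because $w$ increases. With $\tau_1=c_1(t)a^2/\kappa_0$,

$$\langle w\rangle\ge\frac St\int_0^t\frac{t-\tau_{fl}-t'}{t'+\tau_1}\,dt'\ge S\left[\Big(1-\frac{\tau_{fl}}t\Big)\ln\Big(1+\frac t{\tau_1}\Big)-1\right].$$

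Since $\tau_1=O(\ln t)$, this and Eq. (11) give

$$\max_{t'\le t}\big|W(t')-\langle w(t')\rangle\big|=O(\ln\ln t). \tag{12}$$

### C. Size of the nonlinear terms

The nonlinear terms are controlled by the second law. The total excess entropy $\Sigma$ of phonons and TLS per unit length satisfies

$$\dot\Sigma=\int d^2r\left\{\frac{\kappa|\nabla T|^2}{T^2}+\frac{Qg\dot H}T+\int dE\,dR\,\rho\,\dot p\left[\ln\frac{1-p}p-\frac ET\right]\right\}.$$

Each term is nonnegative, the last because $\dot p$ has the sign of the square bracket. By concavity of the entropy, $\Sigma$ cannot exceed the excess energy divided by $T_0$, so $\Sigma\le Q/T_0$. For $J(t)=\int d^2r\,|\nabla\vartheta|^2$ this implies

$$\int_0^\infty J\,dt\le\frac{Q\max(\kappa T^2)}{T_0\kappa_0^2}<\infty. \tag{13}$$

Energy conservation also gives $\int d^2r\,\vartheta\le Q/c_0$.

Following Nash [14], we write $\langle\vartheta\rangle$ as a Fourier integral with weight $e^{-k^2a^2/2}$ and split it at $k^2a^2=\epsilon$. The small wave numbers are bounded by the energy, and the large ones by the Cauchy–Schwarz inequality. Using $\int_\epsilon^\infty e^{-x}dx/x\le\ln(1+1/\epsilon)$, we find

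$$\langle\vartheta\rangle\le\frac{\epsilon S}{\tau_0}+\left[\frac J{4\pi}\ln\Big(1+\frac1\epsilon\Big)\right]^{1/2}.$$

We multiply by $\langle\vartheta\rangle$ and use $XY\le(X^2+Y^2)/2$. Then we add the Poincaré inequality for a Gaussian weight, $\langle\vartheta^2\rangle-\langle\vartheta\rangle^2\le a^2\langle|\nabla\vartheta|^2\rangle\le J/2\pi$. The result is

$$\langle\vartheta^2\rangle\le\frac{2\epsilon S}{\tau_0}\langle\vartheta\rangle+\frac J{4\pi}\left[2+\ln\Big(1+\frac1\epsilon\Big)\right].$$

Finally, we integrate up to time $t$ with the fixed value $\epsilon=S/W(t)$. Equations (11) and (13) give

$$\int_0^t\langle\vartheta^2\rangle\,dt'=O(\ln\ln t). \tag{14}$$

## IV. Optical linewidth

### A. Exact expression

Introduce the reduced time

$$\theta(t,t')=\int_{t'}^t(1+2z)\,dt''\;\ge\;t-t', \tag{15}$$

an energy dependent analogue of the one used for structural relaxation [15]. The master equation for a single TLS is elementary. A TLS that starts in the upper state is found there at time $t$ with probability $p+(1-p_0)e^{-R\theta(t,0)}$. For one that starts in the lower state, the probability of being in the upper state is $p-p_0e^{-R\theta(t,0)}$. Weighting the two cases with $p_0$ and $1-p_0$ gives

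$$n_f=s\,\delta p+\tfrac12(1-s^2)\big[1-e^{-R\theta(t,0)}\big]. \tag{16}$$

Heating thus acts in two ways: it changes the populations, and it speeds up the clock.

Let $y$ be the excess of $n_f$ over its equilibrium value. Equations (3) and (16) show that

$$\dot y+Ry=Rz\,(\phi-2y),\qquad\phi(t)=s^2+(1-s^2)e^{-Rt}\le1,\qquad y(0)=0. \tag{17}$$

The solution is $y=\int_0^tRz(t')\phi(t')e^{-R\theta(t,t')}dt'$. Since $\theta$ does not depend on $R$, the rate integral in Eq. (6) can be done by means of Eq. (7):

$$\boxed{\;\delta\Gamma(t)=\frac1{T_0}\int_0^\infty\! dE\int_0^t\! dt'\,z(t')\Big[s^2\,\Gamma_0'(\theta)+(1-s^2)\,\Gamma_0'(\theta+t')\Big],\;} \tag{18}$$

where $\theta=\theta(t,t')$. This holds for any local temperature history, and the glass enters only through its equilibrium curve. In particular $\delta\Gamma\ge0$: heating never brings the line below that curve.

### B. Energy bound

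Because $\Gamma_0'$ decreases, replacing $\theta$ by $t-t'$ in Eq. (18) gives an upper bound $\delta\Gamma\le\delta\Gamma_1$, with

$$\delta\Gamma_1(t)=\frac1{T_0}\int_0^tdt'\,\big[\Gamma_0'(t-t')\,G_1(T(t'))+\Gamma_0'(t)\,G_2(T(t'))\big]. \tag{19}$$

Here $G_1=\int dE\,s^2z$ and $G_2=\int dE\,(1-s^2)z$. With $\lambda=T/T_0$,

$$\frac{dG_1}{dT}=\int_0^\infty\frac{x\tanh^3\lambda x}{\sinh^2x}\,dx,\qquad\frac{d(G_1+G_2)}{dT}=\int_0^\infty\frac{x\tanh\lambda x}{\sinh^2x}\,dx.$$

At $\lambda=1$ these integrals equal $1/2$ and $\pi^2/8$. Thus $dG_2/dT$ starts from

$$\beta=\frac{\pi^2}8-\frac12\approx0.734.$$

Now differentiate the two integrals with respect to $\lambda$ and use $x\le\sinh x$. Both derivatives lie between $0$ and $1/\lambda$. Hence $dG_1/dT\le\frac12+\ln\lambda$ and $dG_2/dT\le\beta+\ln\lambda$. As $\beta>1/2$, integration over $T$ yields

$$G_1\le\frac m2\,\vartheta,\qquad G_2\le m\beta\,\vartheta,\qquad m=\max\frac{\kappa_0\,[1+2\ln(T/T_0)]}{\kappa(T)}. \tag{20}$$

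For the tunneling-model law $\kappa\propto T^2$, one has $m=1$ for every pulse energy. Even for $\kappa\propto T$, $m\le2e^{-1/2}\approx1.21$.

We insert Eq. (20) into Eq. (19), integrate over time, and average over the beam. This gives $A\le m\,\mathcal B[\langle w\rangle]$, where

$$\mathcal B[f]=\frac1{T_0}\int_0^tdt'\,\Gamma_0'(t')\Big[\tfrac12f(t-t')+\beta f(t')\Big]. \tag{21}$$

Let $B(t)=\mathcal B[W]$. With Eq. (11) we arrive at

$$\boxed{\;0\le A(t)\le mB(t)\le m\,\frac{\pi^2}8\,\frac{\Gamma_0(t)}{T_0}\,\frac Q{4\pi\kappa_0}\ln\Big(1+\frac t{\tau_0}\Big).\;} \tag{22}$$

The bound holds for every waiting time, fluence, and rate distribution. It contains no fit parameter and does not involve the TLS heat capacity.

### C. Long waiting times

We now show that $B$ is the true asymptotic area. Let $y_1$ solve Eq. (17) without the term $-2y$. It generates $\delta\Gamma_1$, and

$$\int_0^t(y_1-y)\,dt'=2\int_0^t\big[1-e^{-R(t-t')}\big]\,z\,y\,dt'\le2(1-e^{-Rt})\int_0^tz^2\,dt'.$$

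For the last step, note that $y$ is bounded by the convolution of $z$ with the normalized kernel $Re^{-Rt}$. Young's inequality then gives $\int y^2\le\int z^2$, and the Cauchy–Schwarz inequality gives $\int zy\le\int z^2$.

Summing over the TLS with the help of Eqs. (7) and (10), we obtain

$$0\le\int_0^t(\delta\Gamma_1-\delta\Gamma)\,dt'\le\frac{2\Gamma_0(t)}{T_0}\int_0^\infty\psi^2\,dE\int_0^t\vartheta^2\,dt'.$$

Furthermore, $|G_1-\vartheta/2|$ and $|G_2-\beta\vartheta|$ are bounded by a constant times $\vartheta^2$ on $[T_0,T_m]$. Replacing $G_1$ and $G_2$ in Eq. (19) by their linear parts therefore costs an error of the same form. Altogether,

$$\big|A-\mathcal B[\langle w\rangle]\big|\le{\rm const}\times\Gamma_0(t)\int_0^t\langle\vartheta^2\rangle\,dt'. \tag{23}$$

Equations (12) and (14) now give $A=B+O(\Gamma_0(t)\ln\ln t)$. Since $\Gamma_0$ is concave,

$$B(t)\ge\frac{\Gamma_0(t/2)\,W(t/2)}{2T_0}\ge\frac{\Gamma_0(t)\,W(t/2)}{4T_0}.$$

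Therefore, for every rate distribution and every fluence,

$$\boxed{\;A(t)=B(t)\left[1+O\!\left(\frac{\ln\ln t}{\ln t}\right)\right].\;} \tag{24}$$

For $m=1$ the bound $A\le B$ is thus asymptotically an equality.

In the standard model, $P=1/R$ for $R<R_{\rm eff}$, so that $\Gamma_0'=KT_0(1-e^{-R_{\rm eff}t})/t$. For $t$ larger than $\tau_0$ and $1/R_{\rm eff}$, we have $\Gamma_0\le KT_0[1+\ln(R_{\rm eff}t)]$ and $\int_0^tW\,dt'/t'\le S[\frac12\ln^2(t/\tau_0)+\pi^2/6]$. Hence

$$B\le KS\,b(t), \tag{25}$$

$$b(t)=\tfrac12\big[1+\ln(R_{\rm eff}t)\big]\ln\Big(1+\frac t{\tau_0}\Big)+\beta\left[\tfrac12\ln^2\frac t{\tau_0}+\frac{\pi^2}6\right]. \tag{26}$$

Conversely, the first term of $B$ is at least $\Gamma_0(t/2)W(t/2)/2T_0$, and the second differs from its bound by $O(1)$. So $KSb-B=O(\ln t)$. Because $\frac12+\frac\beta2=\frac14+\frac{\pi^2}{16}$, Eq. (24) becomes

$$\boxed{\;A(t)=\frac{4+\pi^2}{64\pi}\,\frac{KQ}{\kappa_0}\,\ln^2\frac t{\tau_0}+O(\ln t\,\ln\ln t).\;} \tag{27}$$

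The coefficient is exactly linear in $Q$, even if the initial temperature rise is many times $T_0$. It does not depend on the specific heat or on the spot size.

This can be compared with the flip probability used by NSZH,

$$n_f\approx\tfrac12\big[1-s\tanh(E/2T(t))\big]\big[1-e^{-R(1+2z(t))t}\big].$$

To first order in $\delta T=T-T_0$ it gives $\delta\Gamma=(\delta T/T_0)[\frac12\Gamma_0+\beta t\Gamma_0']$. With their tail $\delta T\simeq S/t$, the area in the standard model is $\frac14KS\ln^2t$. The exact coefficient is larger by

$$1+\frac{\pi^2}4\approx3.47. \tag{28}$$

The missing part comes from slow TLS that flipped while the focus was hot and have not yet flipped back. If $\Gamma_0$ saturates, as it does for the exponent $\nu>0$ of Ref. [5], Eq. (24) gives $A\sim\Gamma_0(\infty)S\ln t/2T_0$. In that case the NSZH approximation has the correct leading term.

### D. Extensions

*Energy dependent rates.* For a general density $P(E,R)$, Eq. (18) holds with $\Gamma_0'(u)/T_0$ replaced by $K\int dR\,P(E,R)Re^{-Ru}$. Since $y\ge0$, Eq. (22) holds with $\Gamma_0$ computed from any envelope $P(R)\ge P(E,R)$.

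Equation (27) is unchanged if $R_{\rm eff}$ is replaced by the usual cutoff $R_{\max}(E)\propto E^3\coth(E/2T_0)$. Indeed, $\int_0^ty\,dt'\le\psi w$ for each TLS. The area therefore changes by at most $KW\int dE\,\psi\,|\ln(R_{\max}/R_{\rm eff})|=O(\ln t)$.

*Slab geometry.* Consider a laterally unbounded slab in which the beam is attenuated and heat escapes through the faces, with any Kapitza resistance. Let $Q$ be the largest heat per unit length. The outward normal derivative of $w$ is nonpositive, so the linear solution of Sec. III B remains a supersolution. Equations (11) and (22) then hold at every depth.

*Range of the dipolar coupling.* Equation (6) evaluates the temperature at the chromophore. For independent, randomly placed TLS, using the temperature at each TLS instead convolves $\delta\Gamma$ with a probability density in space. The linear solution that bounds $w$ is a positive superposition of Gaussians centered on the beam. Their overlap with $g$ is largest at zero displacement, so Eq. (22) is unaffected.

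## V. Comparison to experiment

All input values in this section are taken from Ref. [7]. We evaluate the bounds and do not refit the data.

For PMMA at $T_0=0.75$ K, $\kappa_0=0.015$ W/(m K). The tabulated conductivity is proportional to $T$ within 5% up to 2 K. We use this law, so that $m=1.21$. The cubic part of the specific heat gives $c_0=14.5$ J/(m³ K), and with $a=50\ \mu$m we get $\tau_0=2.4\ \mu$s.

We estimate the heat generously, assuming that 25% of two 3 nJ pulses is released within 0.5 mm. Like NSZH, we omit the slow heat from triplet decay. Then $Q=3\ \mu$J/m, $S=15.9$ K μs, and $T_m\approx2.2$ K. The NSZH estimate of 20 μJ/g, read as a beam average, corresponds to a quarter of this $Q$.

NSZH fit the data with $\langle T\rangle-T_0=0.75\ {\rm K}/(1+t/300\ \mu{\rm s})$. For our conductivity, $\vartheta=\delta T+\delta T^2/2T_0$ is convex in $T$. The fitted history therefore implies a lower bound on $\langle w\rangle$, which Table I compares with Eq. (11).

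The table also gives a bound on the mean relative excess width. Splitting the second term of Eq. (21) at $t'=\tau_0$, we have

$$\frac{A}{t\,\Gamma_0(t)}\le\frac{mW}{T_0t}\left\{\frac12+\beta\left[1-\eta+\frac{\eta\ln2}{\ln(1+t/\tau_0)}\right]\right\},\qquad\eta=\frac{\Gamma_0(\tau_0)}{\Gamma_0(t)}. \tag{29}$$

For $\eta$ we use the fitted curve $\Gamma_0\propto1-(R_{\rm eff}t)^{-\nu/2}$, with $\nu=0.18$ and $R_{\rm eff}=10^{11}\ {\rm s}^{-1}$, and treat the rate distribution as independent of $E$.

**Table I.** Energy budget for PMMA at 0.75 K. The last column is the time average of $\delta T/2T_0$ for the NSZH fit, which estimates its relative excess width.

| $t$ (ms) | $W(t)$ (K μs) | $\langle w\rangle$ required by the fit (K μs) | Bound (29) | Estimate from the fit |
|---|---|---|---|---|
| 0.1 | 60 | ≥ 92 | 0.68 | 0.43 |
| 0.3 | 77 | ≥ 212 | 0.29 | 0.35 |
| 1 | 96 | ≥ 416 | 0.11 | 0.22 |

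At 1 ms the fitted temperature history needs more than four times the available heat. The fitted broadening is about twice the permitted value, although the bound includes TLS memory and nonlinear conduction. The reversibility of the broadening still suggests heating. However, the fit and the quoted thermal parameters cannot both be right within this model.

Equation (22) also limits the length of a plateau. Suppose that, in the standard model, the measured width does not rise between $t_1\gg1/R_{\rm eff}$ and $t_2$. Since $\delta\Gamma(t_2)\ge0$, we have $\langle\delta\Gamma(t)\rangle\ge\Gamma_0(t_2)-\Gamma_0(t)$ on this interval. Up to terms of order $e^{-R_{\rm eff}t_1}$, the right-hand side is $KT_0\ln(t_2/t)$. Integration gives the necessary condition

$$t_2-t_1-t_1\ln\frac{t_2}{t_1}\le\frac{mQ}{4\pi\kappa_0T_0}\,b(t_2). \tag{30}$$

The latest possible end of a thermal plateau is thus proportional to the fluence, up to logarithms. A gap in the rate distribution would not move at all.

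For ethanol glass at 1.75 K, $t_1=1\ \mu$s and $t_2=1$ ms, so the left-hand side is 0.99 ms. As an illustration we substitute the PMMA values $\kappa_0=0.035$ W/(m K) and $\tau_0=13\ \mu$s. With $R_{\rm eff}=1.2\times10^9\ {\rm s}^{-1}$, this gives $b\approx41$.

For 10 nJ pulses, $T_m\approx3$ K and the tabulated conductivity gives $m<1.5$. The right-hand side of Eq. (30) is then at most about 0.8 ms. Heating by the 100 nJ pulses assumed in Ref. [7] is therefore not excluded, but a plateau that survived a tenfold attenuation could not be thermal.

## VI. Conclusions

We have treated laser heating and spectral diffusion as one nonlinear problem in which the TLS both store heat and broaden the line. The linewidth follows exactly from the temperature history and the equilibrium curve. The area under the heating bump obeys an explicit energy bound, which is asymptotically sharp for $\kappa\propto T^2$. Its long-time growth is linear in the fluence, and in the standard model it exceeds the earlier prediction by the factor $1+\pi^2/4$.

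These results assume one-phonon relaxation and Fourier conduction. The long-time law is established for the time-integrated width and is approached only logarithmically. In a real sample it is cut off by heat loss to the bath. The finite-time bounds (22) and (30) remain valid in the presence of that loss, and they can be tested directly by varying the pulse energy.
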